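\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\def\cC{{\mathcal C}}
\def\cE{{\mathcal E}}
\def\cH{{\mathcal H}}
\def\cL{{\mathcal L}}
\def\cM{{\mathcal M}}
\def\cN{{\mathcal N}}
\def\cP{{\mathcal P}}
\def\E{{\mathbb E}}

\begin{document}

\title{Short Kloosterman sums and the P\'olya--Vinogradov inequality for the parabola}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We replace the logarithm in the classical error term for the points of a modular parabola by a power of the double logarithm. For every prime $p$, every $a$ prime to $p$ and all intervals $I$ and $J$, we show that
\begin{align*}
\#\{(x,y)\in I\times J:\ y\equiv ax^2 \bmod p\}=\frac{|I||J|}{p}+O_\epsilon\left(\sqrt p\,(\log\log p)^{2+\epsilon}\right).
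\end{align*}
This is best possible apart from the exponent of $\log\log p$. A version for arbitrary moduli sharpens the results of Popov and of Huang and Li on lattice points under a parabola, and we obtain the same saving for sums of Kloosterman and Sali\'e sums over intervals. The main tool is a bound for short Kloosterman sums with multiplicative coefficients and a polynomial twist.
\end{abstract}

\section{Introduction}
A basic problem on the distribution of squares modulo $q$ is to estimate
\begin{equation*}
S(I,J):=\#\{(x,y)\in I\times J:\ y\equiv ax^2 \bmod q\},
\end{equation*}
where $(a,q)=1$ and $I$, $J$ are finite intervals of integers. For a prime modulus $q=p$, completion in both variables leaves the error $O(\sqrt p\log^2p)$. Incomplete quadratic Gauss sums are $O(\sqrt p)$, which removes one logarithm and gives
\begin{equation}
\label{eq:old}
S(I,J)=\frac{|I||J|}{p}+O(\sqrt p\log p).
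\end{equation}
When $I$ is a full period, \eqref{eq:old} is the P\'olya--Vinogradov inequality for the Legendre symbol. In that case Montgomery and Vaughan \cite{M-V} replaced $\log p$ by $\log\log p$ on the Generalized Riemann Hypothesis, and by Bateman, Chowla and Erd\H{o}s \cite{BCE} nothing smaller is possible. For other intervals $I$ the error is no longer a character sum, and we know of no improvement on the order of magnitude in \eqref{eq:old} that holds for all boxes, even conditionally.

The same question arises for the lattice points under the parabola $y=x^2/q$, where the error term is
\begin{equation*}
\Delta(q,b):=\sum_{1\le x\le b}\left(\left\lfloor \frac{x^2}{q}\right\rfloor-\frac{x^2}{q}+\frac12\right).
\end{equation*}
With $\sigma_{-1/2}(q)=\sum_{d|q}d^{-1/2}$, the following is known:
\begin{itemize}
\item Popov \cite{Popov} proved that $\Delta(q,b)\ll q^{1/2+c/\log\log q}$ for $b\ll q$;
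\item the argument of Huang and Li \cite[Section 2]{H-L} gives, for integer $q$,
\begin{equation}
\label{eq:HL}
\Delta(q,b)\ll \sqrt q\log q+\frac{b}{\sqrt q}\,\sigma_{-1/2}(q)\log q;
\end{equation}
\item Chamizo and Pastor \cite{C-P} showed that $|\Delta(q,q)|/\sqrt q$ can exceed any power of $\log q$, so for composite $q$ a second term is needed in \eqref{eq:HL}.
\end{itemize}
The logarithm in these bounds comes from completion. It can be reduced for intervals of length close to $\sqrt q$, see \cite{FKMRRS}, but for long intervals the boundedness of the Fourier transform alone gives nothing better, see \cite{ABL}.

Our goal is to replace it by a power of $\log\log q$, for every modulus and every box. Write $e(x)=\exp(2\pi ix)$, and let $\overline n$ be the inverse of $n$ modulo the denominator of the fraction in which it appears. Completion leads to the sums in the following theorem.

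\begin{theorem}
\label{TK}
Let $\epsilon>0$, $q\ge3$, $(a,q)=1$ and $N\le q$. For every multiplicative function $f$ with $|f|\le1$ and every real polynomial $g$ of degree at most $D$ we have
\begin{equation*}
\sum_{\substack{n\le N\\ (n,q)=1}}\frac{f(n)}{n}\,e\left(\frac{a\overline n}{q}+g(n)\right)\ll_{\epsilon,D}(\log\log q)^{2+\epsilon}.
\end{equation*}
\end{theorem}

Very short Kloosterman sums have been studied by Karatsuba \cite{Karatsuba}, Bourgain and Garaev \cite{B-G} and Korolev \cite{Korolev}. Their estimates need the length to be at least $\exp((\log q)^c)$ for some fixed $c>0$, and so would leave a power of $\log q$ here. As in those papers and in \cite{M-V}, we factor $n$. We then use two large prime factors only to obtain a spacing property, which loses a factor $\log q$, and we remove this loss by taking a moment of order $\log\log q$. All the cancellation comes from the other prime factors.

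Theorem \ref{TK} improves at once the completion bound $O(q\log q)$ for sums of Kloosterman and Sali\'e sums.

\begin{corollary}
\label{CK}
Let $q\ge3$, $(a,q)=1$ and let $\chi$ be any character modulo $q$. For every interval $J$ we have
\begin{equation*}
\sum_{y\in J}\ \sum_{\substack{x\bmod q\\ (x,q)=1}}\chi(x)\,e\left(\frac{a\overline x+yx}{q}\right)\ll_\epsilon q(\log\log q)^{2+\epsilon}.
\end{equation*}
\end{corollary}

A finer form of Theorem \ref{TK} shows that the square roots of any interval are evenly spread. Put $S(J)=S([1,q],J)$.

\begin{theorem}
\label{TR}
Let $q\ge3$ and $(a,q)=1$. For all intervals $I$ and $J$ we have
\begin{equation*}
S(I,J)=\frac{|I|}{q}S(J)+O_\epsilon\left(\sqrt q\,(\log\log q)^{2+\epsilon}\right).
\end{equation*}
\end{theorem}

These three results use no information on the zeros of $L$-functions. The remaining quantity $S(J)$ is a combination of character sums. We treat it by the argument of Montgomery and Vaughan, with the zero-free half-plane recently obtained by OpenAI \cite{OpenAI} in place of the Riemann Hypothesis. This gives our main result.

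\begin{theorem}
\label{TP}
Let $q\ge3$ and $(a,q)=1$. For all intervals $I$ and $J$ we have
\begin{equation*}
S(I,J)-\frac{|I||J|}{q}\ll_\epsilon \sqrt q\,(\log\log q)^{2+\epsilon}+\frac{|I|}{\sqrt q}\,\sigma_{-1/2}(q)(\log\log q)^2.
\end{equation*}
In particular, if $q$ is prime and $|I|\le q$, the error is $O_\epsilon(\sqrt q\,(\log\log q)^{2+\epsilon})$.
\end{theorem}

\begin{corollary}
\label{CP}
For all integers $q\ge3$ and $b\ge1$ we have
\begin{equation*}
\Delta(q,b)\ll_\epsilon \sqrt q\,(\log\log q)^{2+\epsilon}+\frac{b}{\sqrt q}\,\sigma_{-1/2}(q)(\log\log q)^2.
\end{equation*}
\end{corollary}

In the abstract and in \eqref{eq:old} the intervals are understood to have length at most $p$. By \cite{BCE} the exponent $2+\epsilon$ for prime moduli cannot be lowered below $1$. We do not determine its true value. Our method estimates the products of two primes trivially, and their reciprocal sum already has order $(\log\log q)^2$.

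The paper is organized as follows. Section \ref{S2} contains the averaging over two primes, and in Section \ref{S3} we use it to prove Theorem \ref{TK}. Corollary \ref{CK} and Theorem \ref{TR} are proved in Section \ref{S4}, and Theorem \ref{TP} and Corollary \ref{CP} in Section \ref{S5}.

\section{Averaging over two primes}
\label{S2}
Fix $0<\epsilon\le1/2$ and an integer $D\ge1$, on which implied constants may depend. Let $X$ be large in terms of $\epsilon$ and $D$, and put
\begin{equation*}
\lambda=\log\log X,\qquad k=\lceil\lambda\rceil,\qquad A=D^2+D+1.
\end{equation*}
The letters $p$, $\ell$ and $w$ denote primes, $n\sim L$ means $L<n\le2L$, and $\|x\|$ is the distance from $x$ to the nearest integer. We write $\Pi_L=L/\log L$, so that there are $O(\Pi_L)$ primes $\ell\sim L$.

\subsection{Two spacing lemmas}
The first lemma counts prime divisors of nonzero integers, as in the larger sieve \cite{Gallagher2}.

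\begin{lemma}
\label{Lspace}
Let $2\le W\le q$, $c\not\equiv0\bmod q$ and $\delta>0$. The number of primes $w\sim W$ with $w\nmid q$ and $\|c\overline w/q\|\le\delta$ is
\begin{equation*}
\ll(\delta W+1)\frac{\log q}{\log W}.
\end{equation*}
\end{lemma}
\begin{proof}
We may assume that $0<c<q$ and $\delta\le1/2$. For each such $w$ there is an integer $t\equiv c\overline w \bmod q$ with $|t|\le\delta q$. Then $tw=c+jq$ with $|j|\le2\delta W+1$. The integer $c+jq$ is nonzero and has absolute value at most $q^3$, so it has at most $3\log q/\log W$ prime divisors greater than $W$.
\end{proof}

The second is a form of Gallagher's proof of the large sieve \cite{Gallagher1}.

\begin{lemma}
\label{Lls}
Let $Q$ be a positive integer and $P$ a trigonometric polynomial of degree at most $Q$. Given real numbers $\xi_1,\dots,\xi_M$, let $\cC$ be the number of ordered pairs $(i,j)$ with $\|\xi_i-\xi_j\|\le1/Q$. Then
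\begin{equation*}
\sum_{i\le M}|P(\xi_i)|\ll(Q\cC)^{1/2}\|P\|_{L^2[0,1]}.
\end{equation*}
\end{lemma}
\begin{proof}
Cut $\mathbb R/\mathbb Z$ into $Q$ arcs $\mathfrak a$ of length $1/Q$. If $M_{\mathfrak a}$ of the points lie in $\mathfrak a$, then $\sum M_{\mathfrak a}^2\le\cC$. Also
\begin{equation*}
\sum_{\mathfrak a}\sup_{\mathfrak a}|P|^2\le Q\int_0^1|P|^2+2\int_0^1|PP'|\le(1+4\pi)Q\int_0^1|P|^2,
\end{equation*}
and the lemma follows from Cauchy's inequality.
\end{proof}

\subsection{Comparison with a moment}
Let $q\le X$ and $(a,q)=1$, let $g$ be a real polynomial of degree at most $D$, and let $L$ and $W$ be powers of two with
\begin{equation}
\label{eq:LW}
k^2\le W,\qquad W^A\le L\le q.
\end{equation}
All sequences $c=(c_u)$ below are supported on finitely many positive integers prime to $q$. Define
\begin{equation*}
\cM(c)=\frac{1}{\Pi_L\Pi_W}\sum_{\substack{\ell\sim L,\ w\sim W\\ (\ell w,q)=1}}\left|\sum_u c_u\,e\left(\frac{a\overline{\ell wu}}{q}+g(\ell wu)\right)\right|.
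\end{equation*}
This is a seminorm, and $\cM(c)\ll\|c\|_1=\sum|c_u|$. Define also $\cN(c)\ge0$ by
\begin{equation*}
\cN(c)^{2k}=\sum_{\frac1{u_1}+\dots+\frac1{u_k}=\frac1{u_{k+1}}+\dots+\frac1{u_{2k}}}|c_{u_1}\cdots c_{u_{2k}}|.
\end{equation*}

\begin{lemma}
\label{Lmoment}
Suppose that $c$ is supported on the divisors of an integer $d\le\sqrt W$ with $(d,q)=1$. Then $\cM(c)\ll\cN(c)$.
\end{lemma}
\begin{proof}
Write $g(x)=\sum\beta_ix^i$, and sort the primes $\ell\sim L$, $\ell\nmid q$, into classes $\cL$ according to the integers $\lfloor W^{2i}\{\beta_i\ell^i\}\rfloor$, $1\le i\le D$. There are at most $W^{A-1}$ classes. Choose a member $\ell_0$ of each class and put
\begin{equation*}
T_{\cL,w}(\xi)=\sum_{u|d}c_u\,e(g(\ell_0wu))\,e\left(\frac du\,\xi\right),\qquad \xi_{\ell,w}=\frac{a\overline{\ell wd}}{q}.
\end{equation*}
For $\ell\in\cL$ and $u|d$ we have
\begin{equation*}
\|g(\ell wu)-g(\ell_0wu)\|\le\sum_{i=1}^D(2Wd)^iW^{-2i}\ll\frac dW.
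\end{equation*}
Since $|c_u|\le\cN(c)$ and $d^2\le W$, the inner sum in $\cM(c)$ equals
\begin{equation}
\label{eq:T}
T_{\cL,w}(\xi_{\ell,w})+O(\cN(c)).
\end{equation}

Let $\cC_{\cL,w}$ count the pairs $(\ell,\ell')\in\cL^2$ with $\|\xi_{\ell,w}-\xi_{\ell',w}\|\le1/W$. If $\ell\ne\ell'$, then $0<|\ell-\ell'|<q$, and so $a\overline d(\overline\ell-\overline{\ell'})\not\equiv0\bmod q$. By Lemma \ref{Lspace}, such a pair is counted for $O(\log X/\log W)$ primes $w$. Hence
\begin{equation*}
W\sum_w\cC_{\cL,w}\ll\Pi_W\left(W|\cL|+|\cL|^2\log X\right).
\end{equation*}
The polynomial $T_{\cL,w}^k$ has degree at most $kd\le W$, and its $L^2$ norm is at most $\cN(c)^k$. Lemma \ref{Lls} with $Q=W$, followed by Cauchy's inequality in $w$, gives
\begin{equation*}
\sum_w\sum_{\ell\in\cL}|T_{\cL,w}(\xi_{\ell,w})|^k\ll\cN(c)^k\,\Pi_W\left((W|\cL|)^{1/2}+|\cL|\sqrt{\log X}\right).
\end{equation*}
By \eqref{eq:LW} we have $\sum_{\cL}(W|\cL|)^{1/2}\ll(W^A\Pi_L)^{1/2}\le\Pi_L\sqrt{\log X}$. Therefore
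\begin{equation*}
\frac1{\Pi_L\Pi_W}\sum_{\cL}\sum_w\sum_{\ell\in\cL}|T_{\cL,w}(\xi_{\ell,w})|^k\ll\cN(c)^k\sqrt{\log X},
\end{equation*}
with a constant independent of $k$. As $(\log X)^{1/k}\le e$, H\"older's inequality and \eqref{eq:T} complete the proof.
\end{proof}

\section{Short Kloosterman sums with a twist}
\label{S3}
We prove the following statement, in which the exceptional set does not depend on the summand.

\begin{proposition}
\label{PK}
Let $N\le X$. There is a set $\cE\subseteq[1,N]$, depending only on $N$, $X$, $\epsilon$ and $D$, such that
\begin{equation}
\label{eq:mass}
\sum_{n\in\cE}\frac1n\ll\lambda^{2+3\epsilon}
\end{equation}
and, for all $N\le q\le X$ and all $a$, $f$, $g$ as in Theorem \ref{TK},
\begin{equation}
\label{eq:good}
\sum_{\substack{n\le N,\ n\notin\cE\\ (n,q)=1}}\frac{f(n)}{n}\,e\left(\frac{a\overline n}{q}+g(n)\right)\ll1.
\end{equation}
\end{proposition}

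Theorem \ref{TK} is trivial for bounded $q$. For large $q$ it follows on taking $X=q$ and replacing $\epsilon$ by $\epsilon/3$.

Lemma \ref{Lmoment} applies only to sequences that live on the divisors of one small integer, so we will write our sequences as averages of random sequences of that kind. We keep the notation of Section \ref{S2} and set
\begin{equation*}
z_0=\lambda^{18},\qquad z_1=W^{1/(C_0k)},\qquad z_2=W^{\lambda^{-\epsilon}},\qquad s=\lceil12/\epsilon\rceil,
\end{equation*}
where $C_0\ge2$ is an absolute constant fixed in the proof of Lemma \ref{LA}. We use two consequences of Mertens' estimates: for $z>1$, $B\ge1$ and $\rho>0$,
\begin{equation}
\label{eq:mertens}
\sum_{z<p\le z^B}\frac1p\le\log B+O(1),\qquad \sum_{p\le z}\frac1p\left(\frac{\log p}{\log z}\right)^\rho\ll_\rho1.
\end{equation}

\subsection{Small prime factors}
For a squarefree $u$ with all its prime factors in $(z_0,z_1]$, put
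\begin{equation*}
\Phi(u)=\prod_{p|u}\frac{\log z_1}{\log p}.
\end{equation*}

\begin{lemma}
\label{LA}
Suppose that $|c_u|\le1/u$ and that $c$ is supported on integers $u$ as above with $\Phi(u)\ge\lambda^{32}$. Then $\cM(c)\ll\lambda^{-4}$.
\end{lemma}
\begin{proof}
Let $\cP$ be the set of primes in $(z_0,z_1]$ that do not divide $q$. For $p\in\cP$ put
\begin{equation*}
t_p=\min\left\{\left(\frac{\log z_1}{\log p}\right)^{1/8},\lambda^4\right\},\qquad \pi_p=\frac{kt_p^4}{p},\qquad b_p=\frac1{kt_p^3}.
\end{equation*}
Then $t_p\ge1$, and $\pi_p\le1$ because $p>\lambda^{18}$. On the support of $c$ we have $\prod_{p|u}t_p\ge\lambda^4$.

Select each $p\in\cP$ independently with probability $\pi_p$, and let $d$ be the product of the selected primes. Put $c'_u=c_u\prod_{p|u}\pi_p^{-1}$ if $u|d$, and $c'_u=0$ otherwise. Then $\E c'=c$, so by Lemma \ref{Lmoment}
\begin{equation}
\label{eq:split}
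\cM(c)\le\E\cM(c')\ll\E\cN(c')+\E\left(1_{d>\sqrt W}\|c'\|_1\right).
\end{equation}

For the first term, note that $|c'_u|\le\lambda^{-4}\prod_{p|u}b_p$. In a solution of the equation defining $\cN$, no prime divides exactly one of $u_1,\dots,u_{2k}$. Using $e^x-x\le e^{x^2}$ we obtain
\begin{equation*}
\cN(c')^{2k}\le\lambda^{-8k}\prod_{p|d}\left((1+b_p)^{2k}-2kb_p\right)\le\lambda^{-8k}\exp\Big(4k^2\sum_{p|d}b_p^2\Big).
\end{equation*}
Since $2kb_p^2\le1$, it follows that
\begin{equation*}
\E\cN(c')\le\lambda^{-4}\prod_{p\in\cP}\left(1+\pi_p\big(e^{2kb_p^2}-1\big)\right)\le\lambda^{-4}\exp\Big(4\sum_{p\in\cP}\frac1{pt_p^2}\Big).
\end{equation*}
Here $t_p^{-2}\le(\log p/\log z_1)^{1/4}+\lambda^{-8}$, so the last sum is $O(1)$ by \eqref{eq:mertens}.

For the second term put $\eta=1/\log z_1$, so that $1_{d>\sqrt W}\le e^{-C_0k/2}d^\eta$. We have
\begin{equation*}
\E\left(d^\eta\|c'\|_1\right)\le\prod_{p\in\cP}\left(1+\frac{p^\eta}{p}\right)\prod_{p\in\cP}\left(1+\pi_p(p^\eta-1)\right).
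\end{equation*}
Now $p^\eta\le e$ and $\pi_p(p^\eta-1)\le2kp^{-1}(\log p/\log z_1)^{1/2}$. By \eqref{eq:mertens} the right side is at most $e^{C_1k}$, where $C_1$ is absolute and independent of $C_0$. We take $C_0=2C_1+2$. The second term in \eqref{eq:split} is then at most $e^{-k}\ll\lambda^{-4}$.
\end{proof}

\subsection{Large prime factors}
Only a few primes from $(z_1,z_2]$ can divide an integer $d\le\sqrt W$. However, their products are numerous and usually form a lacunary sequence. We can then use Zygmund's inequality \cite[Chapter V, Section 8]{Zygmund}: if the positive integers $n_j$ satisfy $n_{j+1}\ge2n_j$, then
\begin{equation}
\label{eq:zyg}
\Big\|\sum_ja_je(n_j\xi)\Big\|_{L^{2k}[0,1]}\ll\sqrt k\,\Big(\sum_j|a_j|^2\Big)^{1/2},
\end{equation}
with an absolute constant.

\begin{lemma}
\label{LB}
Let $\log W\ge\lambda^{32}$. Suppose that $|c_v|\le1/v$ and that $c$ is supported on products of $s$ distinct primes from $(z_1,z_2]$. Then $\cM(c)\ll\lambda^{-4}$.
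\end{lemma}
\begin{proof}
Let $\cP$ be the set of primes in $(z_1,z_2]$ that do not divide $q$, which we may assume is not empty. Put $\sigma=\sum_{p\in\cP}1/p$ and $R=\lfloor\lambda^\epsilon/(2s)\rfloor$. Then
\begin{equation*}
\sigma\ll\log\lambda,\qquad \lambda^{12}\ll R^s\le\lambda^{13},\qquad \log z_1\gg\lambda^{31}.
\end{equation*}
Choose independent random primes $p_{ij}\in\cP$, for $i\le s$ and $j\le R$, each equal to $p$ with probability $1/(\sigma p)$. Their product $d$ is at most $z_2^{sR}\le\sqrt W$. For $\mathbf j\in\{1,\dots,R\}^s$ let $v_{\mathbf j}=p_{1j_1}\cdots p_{sj_s}$, and put
\begin{equation*}
c'_v=\frac{\sigma^svc_v}{s!\,R^s}\,\#\{\mathbf j:\ v_{\mathbf j}=v\}.
\end{equation*}
If $c_v\ne0$, then $v_{\mathbf j}=v$ with probability $s!/(\sigma^sv)$. Hence $\E c'=c$ and $\cM(c)\le\E\cM(c')$. Moreover $c'$ is supported on the divisors of $d$, and $\|c'\|_1\le\sigma^s$.

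Call the choice of primes bad if $1/2<v_{\mathbf j}/v_{\mathbf j'}<2$ for some $\mathbf j\ne\mathbf j'$. Suppose that $j_i\ne j'_i$, and fix all the random primes except $p_{ij_i}$. The inequality confines $p_{ij_i}$ to an interval $(x,4x)$, which has probability $O(1/(\sigma\log z_1))$. So the bad choices contribute
\begin{equation*}
\ll\frac{\sigma^{s-1}R^{2s}}{\log z_1}\ll\lambda^{-4}
\end{equation*}
to $\E\cM(c')$. For any other choice the $v_{\mathbf j}$ are distinct, $|c'_v|\le\sigma^sR^{-s}$, and \eqref{eq:zyg} applies to the integers $d/v_{\mathbf j}$. By Lemma \ref{Lmoment},
\begin{equation*}
\cM(c')\ll\cN(c')=\Big\|\sum_{v|d}|c'_v|\,e(\xi d/v)\Big\|_{L^{2k}[0,1]}\ll\sqrt k\,\sigma^sR^{-s/2}\ll\lambda^{-4}.\qedhere
\end{equation*}
\end{proof}

\subsection{Proof of Proposition \ref{PK}}
Write $n=n_0n_1$, where $n_1$ is the product of the primes $p>z_0$ that divide $n$ exactly once. Summing over all possible $n_0$ gives
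\begin{equation}
\label{eq:n0}
\sum\frac1{n_0}\ll\log z_0\ll\log\lambda.
\end{equation}
For an odd prime $p$ let $p^*$ be the power of two with $p\sim p^*$. Let $\ell$ be the largest prime factor of $n_1$, and put $L=\ell^*$. Let $w$ be the largest prime factor of $n_1$ with $(w^*)^A\le L$, and put $W=w^*$.

If $\ell$ or $w$ does not exist, we place $n$ in $\cE$. In that case either $n_1=1$ or all the prime factors of $n_1$ lie in $(L^{1/A},2L]$. By \eqref{eq:mertens} and \eqref{eq:n0}, these $n$ have reciprocal sum $O(\lambda\log\lambda)$.

For the other $n$ we write
\begin{equation*}
n=n_0\,\ell w\,uvt,
\end{equation*}
where $u$, $v$ and $t$ collect the prime factors of $n_1/(\ell w)$ lying in $(1,z_1]$, $(z_1,z_2]$ and $(z_2,\infty)$ respectively. The prime factors of $t$ lie in $(z_2,2W]\cup(L^{1/A},2L]$. For fixed $L$ and $W$ we thus have, by \eqref{eq:mertens},
\begin{equation}
\label{eq:tv}
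\sum\frac1t\ll\lambda^\epsilon,\qquad \sum\frac1v\ll\lambda^{1-\epsilon},\qquad \sum_{\omega(v)<s}\frac1v\ll(\log\lambda)^s,
\end{equation}
where $\omega$ counts prime factors, and
\begin{equation}
\label{eq:u}
\sum_{\Phi(u)<\lambda^{32}}\frac1u\le\lambda^\epsilon\prod_{p\le z_1}\left(1+\frac1p\left(\frac{\log p}{\log z_1}\right)^{\epsilon/32}\right)\ll\lambda^\epsilon.
\end{equation}
Also $\sum1/(\ell w)\ll1/(\log L\log W)$. As $L$ and $W$ run over powers of two, we have
\begin{equation}
\label{eq:dy}
\sum_{L,W\le X}\frac1{\log L\log W}\ll\lambda^2,\qquad \sum_{\substack{L\le X\\ \log W<\lambda^{32}}}\frac1{\log L\log W}\ll\lambda\log\lambda.
\end{equation}
We add to $\cE$ the integers $n\le N$ with one of the following properties:
\begin{itemize}
\item $4LWn_0uvt>N$. Then $n>N/4$, so the reciprocal sum is $O(1)$.
\item $\Phi(u)<\lambda^{32}$ and $\log W<\lambda^{32}$. By \eqref{eq:n0}--\eqref{eq:dy} the reciprocal sum is $O(\lambda^{2+\epsilon}(\log\lambda)^2)$.
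\item $\Phi(u)<\lambda^{32}$ and $\omega(v)<s$. In the same way the reciprocal sum is $O(\lambda^{2+2\epsilon}(\log\lambda)^{s+1})$.
\end{itemize}
This completes the definition of $\cE$ and proves \eqref{eq:mass}.

We turn to \eqref{eq:good}. Fix $L$ and $W$. They satisfy \eqref{eq:LW}, because $W>z_0/2$ and $L\le N\le q$. The condition $4LWn_0uvt\le N$ implies $n\le N$, and all the prime factors of $uv$ are at most $z_2\le W$. Hence, once $n_0$ and $t$ are also fixed, the set of admissible pairs $(\ell,w)$ and the set of admissible pairs $(u,v)$ do not depend on each other.

Consider first the terms with $\Phi(u)\ge\lambda^{32}$. Fix $n_0$, $t$ and $v$, and let $m=n_0tv$. The factors $m$, $\ell$, $w$ and $u$ are pairwise coprime, so the sum over $\ell$, $w$ and $u$ has absolute value at most
\begin{equation}
\label{eq:piece}
\frac{\cM(c)}{m\log L\log W}.
\end{equation}
Here $c_u=f(u)/u$ for admissible $u$ and $c_u=0$ otherwise, and $\cM$ is formed with $a\overline m$ and $g(mx)$ in place of $a$ and $g(x)$. By Lemma \ref{LA}, \eqref{eq:n0}, \eqref{eq:tv} and \eqref{eq:dy}, these terms contribute $O(\lambda^{-4}\cdot\lambda^3\log\lambda)$ in total.

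The remaining terms have $\Phi(u)<\lambda^{32}$, $\log W\ge\lambda^{32}$ and $\omega(v)\ge s$. Write $v=v_1v_2$, where $v_1$ is the product of the $s$ smallest prime factors of $v$. Fix $n_0$, $t$, $u$ and $v_2$, and let $m$ be their product. The sum over $\ell$, $w$ and $v_1$ is again bounded by \eqref{eq:piece}, now with a sequence to which Lemma \ref{LB} applies. Using also \eqref{eq:u}, these terms contribute $O(\lambda^{-4}\cdot\lambda^{3+\epsilon}\log\lambda)$. This proves \eqref{eq:good}.\qed

\section{Incomplete Gauss sums}
\label{S4}
In this section we prove Corollary \ref{CK} and Theorem \ref{TR}. From now on $D=1$.

\subsection{Three classical lemmas}
For an interval $J$ put $\gamma_b=q^{-1}\sum_{y\in J}e(-by/q)$.

\begin{lemma}
\label{Lcomp}
For every function $F$ of period $q$ on the integers,
\begin{equation*}
\sum_{b=1}^{q-1}\gamma_bF(b)\ll\frac{\max|F|}{q}+\sup_{\beta\in\mathbb R,\ B\le q/2}\left|\sum_{0<|b|\le B}\frac{F(b)e(b\beta)}{b}\right|.
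\end{equation*}
\end{lemma}
\begin{proof}
We may sum over $0<|b|\le q/2$ instead. This repeats the term $b=q/2$ when $q$ is even, but $|\gamma_{q/2}|\le1/q$. Summing the geometric series gives
\begin{equation*}
\gamma_b=\frac{e(b\beta_1)-e(b\beta_2)}{2\pi ib}\cdot\frac{\pi b/q}{\sin(\pi b/q)},
\end{equation*}
with $\beta_1$ and $\beta_2$ depending only on $J$ and $q$. The last factor is even, increases with $|b|$ and lies in $[1,\pi/2]$, so it can be removed by partial summation.
\end{proof}

Take $F(b)=\chi(-b)e(-a\overline b/q)$ for $(b,q)=1$, and $F(b)=0$ otherwise. Applying Theorem \ref{TK} to the positive and the negative $b$ separately, we obtain Corollary \ref{CK}.

Next let $G(b,h;r)=\sum_{x\bmod r}e((bx^2+hx)/r)$.

\begin{lemma}
\label{Lgauss}
Let $(a,r)=1$. There are $m\in\{r/2,r,4r\}$, all of whose prime factors divide $r$, and an integer $c$ prime to $m$, such that
\begin{equation*}
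G(an,h;r)=\sqrt r\,\kappa(n)\,1_{\cH}(h)\,e\left(\frac{c\overline nh^2}{m}\right)
\end{equation*}
for all $h$ and all $n$ prime to $r$. Here $\cH$ is $\mathbb Z$, $2\mathbb Z$ or $2\mathbb Z+1$, and $\kappa$ is a linear combination, with bounded coefficients, of at most two characters modulo $r$.
\end{lemma}
\begin{proof}
Let $b\equiv an \bmod r$ be positive. We complete the square and use the values of $G(b,0;r)$ in \cite[Section 3.5]{I-K}. If $r$ is odd, then
\begin{equation*}
G(b,h;r)=\left(\frac br\right)G(1,0;r)\,e\left(-\frac{\overline{4b}h^2}{r}\right),\qquad |G(1,0;r)|=\sqrt r.
\end{equation*}
If $r\equiv2\bmod4$, then $G(b,h;r)$ vanishes for even $h$ and equals $2G(2b,h;r/2)$ for odd $h$. If $4|r$, then it vanishes for odd $h$, and for even $h$ it equals
\begin{equation*}
(1+i^b)\left(\frac rb\right)\sqrt r\,e\left(-\frac{\overline bh^2}{4r}\right).
\end{equation*}
In the last case $b\mapsto\left(\frac rb\right)$ is a character modulo $r$, and $i^b=i\left(\frac{-4}{b}\right)$.
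\end{proof}

The third lemma is the quadratic case of a theorem of Arkhipov and Oskolkov \cite{A-O}.

\begin{lemma}
\label{LAO}
Uniformly for real $\xi$, $\alpha$ and $U\ge1$ we have
\begin{equation*}
\Theta_U(\xi,\alpha):=\sum_{0<|h|\le U}\frac{e(h^2\xi+h\alpha)}{h}\ll1.
\end{equation*}
\end{lemma}

\subsection{Proof of Theorem \ref{TR}}
Put
\begin{equation*}
E(b;r)=\sum_{x\in I}e\left(\frac{bx^2}{r}\right)-\frac{|I|}{r}G(b,0;r),
\end{equation*}
so that $E(b;r)\ll r$ by periodicity. By orthogonality,
\begin{equation*}
S(I,J)-\frac{|I|}{q}S(J)=\sum_{b=1}^{q-1}\gamma_bE(ab;q).
\end{equation*}
We apply Lemma \ref{Lcomp} and write $b=\pm nq/r$, with $r|q$, $n\ge1$ and $(n,r)=1$. Then $E(ab;q)=E(\pm an;r)$. Since $\sum_{r|q}r^{3/2}/q\ll\sqrt q$, it is enough to prove that
\begin{equation}
\label{eq:goal}
\sum_{\substack{n\le N\\ (n,r)=1}}\frac{e(n\beta)}{n}E(an;r)\ll\sqrt r\,\lambda^{2+3\epsilon},\qquad \text{where } X=4r,
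\end{equation}
for all $(a,r)=1$, $N\le r$ and real $\beta$. We may assume that $r$ is large.

Let $I$ consist of the integers in $(x_1,x_2)$, with $x_1,x_2\in\mathbb Z+\frac12$. The number of its elements congruent to $x$ modulo $r$ is
\begin{equation*}
\frac{|I|}{r}+\psi\left(\frac{x_1-x}{r}\right)-\psi\left(\frac{x_2-x}{r}\right),
\end{equation*}
where
\begin{equation*}
\psi(t)=\{t\}-\frac12=-\sum_{0<|h|\le U}\frac{e(ht)}{2\pi ih}+O\left(\frac1{U\|t\|}\right).
\end{equation*}
Taking $U=r^{3/4}$, and noting that $G$ is even in $h$, we obtain P\'olya's expansion
\begin{equation*}
E(an;r)=\sum_{0<|h|\le U}\frac{e(hx_2/r)-e(hx_1/r)}{2\pi ih}\,G(an,h;r)+O(r^{1/4}\log r).
\end{equation*}
The error term is acceptable in \eqref{eq:goal}. We insert Lemma \ref{Lgauss} and write $1_{\cH}(h)$ as a combination of $1$ and $e(h/2)$. It remains to show that
\begin{equation}
\label{eq:theta}
\sum_{\substack{n\le N\\ (n,r)=1}}\frac{\chi(n)e(n\beta)}{n}\,\Theta_U\left(\frac{c\overline n}{m},\alpha\right)\ll\lambda^{2+3\epsilon}
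\end{equation}
for every character $\chi$ modulo $r$ and every real $\alpha$.

Let $H=(\log X)^6$ and $N'=\min\{N,m/H^2\}$, and let $\cE$ be the set given by Proposition \ref{PK} for $N'$. By Lemma \ref{LAO}, the terms with $n>N'$ contribute $O(\lambda)$ to \eqref{eq:theta}, and those with $n\in\cE$ contribute $O(\lambda^{2+3\epsilon})$. In the other terms we write $\Theta_U=\Theta_H+(\Theta_U-\Theta_H)$.

For $0<|h|\le H$, the denominator of $ch^2/m$ in lowest terms lies between $N'$ and $X$. So \eqref{eq:good} applies for each such $h$, with this denominator as the modulus and with $f=\chi$. The total contribution of $\Theta_H$ is therefore $O(\log H)=O(\lambda)$.

To finish the proof of \eqref{eq:theta} we show that
\begin{equation}
\label{eq:tail}
\sum_{\substack{n\le N'\\ (n,m)=1}}\frac1n\left|(\Theta_U-\Theta_H)\left(\frac{c\overline n}{m},\alpha\right)\right|\ll\lambda.
\end{equation}
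The integers with no prime factor above $H$ contribute $O(\log H)$, by Lemma \ref{LAO}. Every other $n$ has the form $\ell n'$, where $\ell\sim L$ and $L$ is a power of two with $H/2\le L\le m$. Split $\Theta_U-\Theta_H$ into $O(\log X)$ pieces $B_V$, with $V<|h|\le\min\{2V,U\}$ and $H\le V<U$. Weyl differencing and partial summation give
\begin{equation*}
|B_V(\xi)|^2\ll\frac1V+\frac1V\sum_{1\le j\le V}\min\left\{1,\frac1{V\|2j\xi\|}\right\}.
\end{equation*}
Since $2j\le2U<m$, we have $2jc\overline{n'}\not\equiv0\bmod m$. Applying Lemma \ref{Lspace} with $\delta=2^i/V$, for $1\le2^i\le V$, we find
\begin{equation*}
\frac1{\Pi_L}\sum_{\substack{\ell\sim L\\ \ell\nmid m}}\left|B_V\left(\frac{c\overline{\ell n'}}{m}\right)\right|^2\ll\left(\frac{\log V}{V}+\frac1L\right)\log X\ll(\log X)^{-4}.
\end{equation*}
By Cauchy's inequality the same average of $|B_V|$ is $O((\log X)^{-2})$. There are $O(\log X)$ values of $V$, while $\sum1/n'\ll\log X$ and $\sum_L1/\log L\ll\lambda$. This gives \eqref{eq:tail}, and hence \eqref{eq:goal}. Replacing $\epsilon$ by $\epsilon/3$ proves the theorem.\qed

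\section{The count over a full period}
\label{S5}
It remains to estimate $S(J)$. The argument is that of Montgomery and Vaughan \cite{M-V}, in a simple form that suffices here. We use two results from the literature. The first is \cite[Corollary 1]{M-V}.

\begin{theorem}
\label{TMV}
Let $f$ be multiplicative with $|f|\le1$. Suppose that $|\beta-b/s|\le s^{-2}$, $(b,s)=1$ and $2\le R\le s\le x/R$. Then
\begin{equation*}
\sum_{n\le x}f(n)e(n\beta)\ll\frac{x}{\log x}+\frac{x(\log R)^{3/2}}{\sqrt R}.
\end{equation*}
\end{theorem}

The second is \cite[Theorem 1.1]{OpenAI}.

\begin{theorem}
\label{TQ}
No Dirichlet $L$-function has a zero with real part greater than $7/8$.
\end{theorem}

\subsection{A character sum}
\begin{lemma}
\label{Lchar}
For every character $\chi$ modulo $r\le X$, every $N\le X$ and every real $\beta$,
\begin{equation*}
\sum_{0<|n|\le N}\frac{\chi(n)e(n\beta)}{n}\ll\lambda^2.
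\end{equation*}
\end{lemma}
\begin{proof}
We first show that, for every non-principal character $\chi'$ of modulus at most $X^2$,
\begin{equation}
\label{eq:short}
\sum_{n\le x}\chi'(n)\ll x(\log X)^{-12}\qquad\text{if}\quad \exp(14\lambda^2)\le x\le X.
\end{equation}
We follow Littlewood's classical argument. Let $|t|\le X$. By Theorem \ref{TQ}, $\log L(z,\chi')$ is holomorphic in the disc $|z-2-it|\le1.12$, where its real part is at most $O(\log X)$. By the Borel--Carath\'eodory theorem it is $O(\log X)$ for $|z-2-it|\le1.1$. By the Euler product it is $O(\log\lambda)$ for $|z-2-it|\le1-1/\lambda$. Since $(\log X)^{1/\lambda}=e$, the three circles theorem shows that it is still $O(\log\lambda)$ for $|z-2-it|\le1+1/\lambda$. Thus $L(\sigma+it,\chi')\ll\log X$ for $\sigma\ge1-1/\lambda$. We apply Perron's formula at height $(\log X)^{14}$ and move the line of integration to $\sigma=1-1/\lambda$. The sum is then $O(x^{1-1/\lambda}(\log X)^2+x(\log X)^{-12})$, which gives \eqref{eq:short}.

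Now put $N_0=\exp(15\lambda^2)$ and $R=(\log X)^3$. The terms with $|n|\le N_0$ contribute $O(\lambda^2)$. Let $b/s$ be a reduced fraction nearest to $\beta$ among those with $s\le R$. Put $\theta=\beta-b/s$ and $N_1=\min\{N,R/|\theta|\}$, where $N_1=N$ if $\theta=0$.

Suppose that $\max\{N_0,N_1\}<x\le N$. By Dirichlet's theorem there is a reduced fraction $b'/s'$ with $s'\le x/R$ and $|\beta-b'/s'|\le R/(s'x)<|\theta|$. The choice of $b/s$ forces $s'>R$, so Theorem \ref{TMV} applies to $\pm\beta$. By partial summation, the terms with $|n|>\max\{N_0,N_1\}$ contribute $O(\lambda)$.

Finally consider $N_0<|n|\le N_1$. Write $n=dj$ with $d=(n,s)$, and expand $e(bdj/s)$ in the characters $\chi_1$ modulo $s/d$. The coefficients have absolute value at most $1$, so these terms contribute at most
\begin{equation*}
\sum_{d|s}\frac1d\sum_{\chi_1\bmod s/d}\left|\sum_{N_0/d<|j|\le N_1/d}\frac{\chi\chi_1(j)e(dj\theta)}{j}\right|.
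\end{equation*}
There are $s\le R$ pairs $(d,\chi_1)$. If $\chi\chi_1$ is not principal, then \eqref{eq:short}, the bound $|\theta|N_1\le R$ and partial summation show that the inner sum is $O(R(\log X)^{-12})$. These pairs contribute $O(1)$.

For each $d$ there is at most one $\chi_1$ with $\chi\chi_1$ principal. In that case we pair $j$ with $-j$ and remove the coprimality condition by M\"obius inversion. The partial sums of $\sum\sin(jx)/j$ are uniformly bounded, so the inner sum is $\ll\sum_{d'|rs}1/d'\ll\lambda$. As $\sum_{d|s}1/d\ll\lambda$, the lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{TP} and Corollary \ref{CP}}
We have
\begin{equation*}
S(J)-|J|=\sum_{b=1}^{q-1}\gamma_bG(ab,0;q).
\end{equation*}
This is $O(1)$ for bounded $q$, so let $q$ be large and take $X=q$. We apply Lemma \ref{Lcomp} and write $b=nq/r$, with $r|q$ and $(n,r)=1$. Then $G(ab,0;q)/b=G(an,0;r)/n$. By Lemmas \ref{Lgauss} and \ref{Lchar},
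\begin{equation*}
S(J)-|J|\ll\lambda^2\sum_{r|q}\sqrt r=\sqrt q\,\sigma_{-1/2}(q)(\log\log q)^2.
\end{equation*}
Together with Theorem \ref{TR}, this proves Theorem \ref{TP}.

For the corollary take $a=1$ and observe that
\begin{equation*}
\sum_{1\le x\le b}\left\{\frac{x^2}{q}\right\}=\frac1q\sum_{j=1}^{q-1}S([1,b],[j,q-1]).
\end{equation*}
The main terms from Theorem \ref{TP} add up to $b/2-b/(2q)$, and Corollary \ref{CP} follows.\qed

\end{document}
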